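\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{no}[thm]{}
\newtheorem*{introconvention}{Conventions}
\numberwithin{equation}{thm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Calabi--Yau varieties and Morava stabilizer groups]
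{Calabi--Yau varieties and finite subgroups of Morava stabilizer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a one-dimensional formal group of finite height $h\ge 2$
over $\overline{\F}_p$ and $G$ any finite group of automorphisms of $\Gamma$.
We construct a Calabi--Yau variety with canonical singularities and with an
action of $G$, whose Artin--Mazur formal group is equivariantly isomorphic to
$\Gamma$. It is an explicit weighted hypersurface, and varying its equation
yields the universal deformation of $\Gamma$. As special cases we obtain K3
surfaces on whose formal Brauer groups $C_8$ (for $p=2$, $h=4$) and $C_9$
(for $p=3$, $h=6$) act faithfully.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The search for algebraic varieties which take over the role of supersingular
elliptic curves at higher chromatic heights has a long history.
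Let $k=\overline{\F}_p$ and let $\Gamma$ be a formal group of height $h<\infty$
over $k$. The Morava stabilizer group $\bS_h=\Aut(\Gamma)$ acts on the
Lubin--Tate deformation space of $\Gamma$, and its finite subgroups give rise
to the higher real $K$-theories of Hopkins and Miller. For $h=2$ and $p=2,3$,
the maximal finite subgroups of order divisible by $p$ are automorphism groups
of elliptic curves. One would like to have such a geometric origin for every
finite subgroup of every $\bS_h$.

For $h=p-1$, Gorbounov and Mahowald \cite{GM00} found $\Gamma$ as a summand of
the formal Jacobian of an Artin--Schreier curve, and Ravenel \cite{Rav08}
extended this to $h=(p-1)m$. These curves account for elements of order $p$.
The use of Artin--Schreier--Witt curves for elements of order $p^n$ has been
pursued by Ray; see \cite{Ray25} for a survey of geometric models.
Behrens and Hopkins \cite{BH11} studied the problem for the abelian varieties
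underlying topological automorphic forms. Their answer is positive when
$p\le 7$, $h=(p-1)p^{n-1}$ and the group contains an element of order $p^n$,
and it is negative in the other odd primary cases.

In all these models $\Gamma$ has to be split off from a formal group of larger
dimension. Calabi--Yau varieties do not have this drawback. By a
\emph{Calabi--Yau variety} we mean a normal projective Cohen--Macaulay variety
$Y$ of dimension $d\ge 1$ with canonical singularities, such that
\[
\omega_Y\cong\sO_Y,\qquad H^i(Y,\sO_Y)=0\quad\text{for } 0<i<d .
\]
Artin and Mazur \cite{AM77} attach to $Y$ a one-dimensional formal group
$\Phi_Y$. For a K3 surface this is the formal Brauer group, which Szymik
\cite{Szy10} used to define K3 spectra. Automorphisms of order $p$ acting on a
formal Brauer group of finite height occur, for example, on the surfaces in
characteristic $11$ of Dolgachev and Keum \cite{DK09}. Our main result says
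that Calabi--Yau varieties realize all finite subgroups, at all primes and
heights.

\begin{introthm}[Theorems \ref{thm:height}, \ref{thm:versal} and \ref{thm:CY}]
\label{intro:main}
Let $h\ge 2$ and let $G\subset\Aut(\Gamma)$ be a finite subgroup. There is a
Calabi--Yau hypersurface $Y$ in a weighted projective space over $k$, with an
action of $G$, such that:
\begin{enumerate}[(i)]
\item $\Phi_Y$ is $G$-equivariantly isomorphic to $\Gamma$.
\item $Y$ lifts to a hypersurface over $W(k)[[\lambda_1,\dots,\lambda_{h-1}]]$
whose Artin--Mazur formal group is the universal deformation of $\Gamma$.
\end{enumerate}
\end{introthm}

The basic case is $h=(p-1)p^{n-1}$ and $G=C_{p^n}\rtimes C_{(p-1)^2}$. For a
Witt vector $\mathbf z=(z_0,\dots,z_{n-1})$ write
$F\mathbf z-\mathbf z=(a_0,\dots,a_{n-1})$. Then $Y$ is a compactification of
\[
a_{n-1}(z_0,\dots,z_{n-1})=x_1^{p-1}+\dots+x_{p-2}^{p-1},
\]
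and $C_{p^n}$ acts by translating $\mathbf z$. Thus the dimension $n+p-3$ grows
only logarithmically with the height. For $(p,n)=(2,2)$ and $(3,1)$ these are
the two supersingular elliptic curves mentioned above.

After enlarging the base, the group also acts on the deformation.

\begin{introthm}[Corollary \ref{cor:equivariant}]\label{intro:equivariant}
Let $G$ and $Y$ be as in Theorem \ref{intro:main} and let $E_0$ be the
Lubin--Tate ring of $\Gamma$. There is a power series ring $R$ over $E_0$, an
extension to $R$ of the action of $G$ on $E_0$, and a $G$-equivariant flat
deformation $\sY\to\Spec R$ of $Y$, whose Artin--Mazur formal group is the
pullback of the universal deformation.
\end{introthm}

In dimension two the singularities can be resolved without changing the formal
group. The first item below is the pair (group, height) which appears in the
work of Hill, Hopkins and Ravenel on the Kervaire invariant \cite{HHR16}.

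\begin{introthm}[Corollary \ref{cor:K3}]\label{intro:K3}
In each of the following cases there is a smooth K3 surface over $k$ of height
$h$ with an action of $G$ which is faithful on the formal Brauer group:
\[
(p,h,G)=(2,4,C_8),\qquad (3,6,C_9\rtimes C_4),\qquad (2,6,T_{24}\times C_7).
\]
\end{introthm}

We point out two limitations. For $d\ge 3$ we do not construct smooth
Calabi--Yau models. Moreover the ring $R$ is larger than $E_0$, so we do not
obtain a splitting of homotopy fixed point spectra of the kind considered in
\cite{BH11}.

The proof rests on Stienstra's formula \cite{Sti87} for the logarithm of
$\Phi_Y$. We lift the equation $f$ and an automorphism $\sigma$ of $p$-power
order to characteristic zero. The lift of $\sigma$ does not preserve $f$, and
the first nontrivial term of the action of $\sigma$ on $\Phi_Y$ can be read off
from $(\sigma f-f)/p$. Our equations are chosen so that this term is given by a
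single multinomial coefficient. Together with a norm argument, this determines
the height and the deformation theory. The singularities are controlled in
\S\ref{sec:sing} by comparing $Y$ with quotients of products of curves and of
Fermat varieties, in the manner of Shioda \cite{Shi86}.

\begin{introconvention}
Formal groups are commutative and of dimension one. We write $W=W(k)$ and
denote by $v$ the $p$-adic valuation with $v(p)=1$. The \emph{order} of a
nonzero power series is the degree of its lowest term. The groups $C_r$ and
$T_{24}$ are the cyclic group of order $r$ and the binary tetrahedral group.
\end{introconvention}

\section{Formal groups of weighted hypersurfaces}

\begin{no}\label{no:setup}
Let $A$ be a ring, $d\ge 1$, and $S=A[X_0,\dots,X_{d+1}]$ a polynomial ring whose
variables have positive degrees. We set
\[
X=X_0\cdots X_{d+1},\qquad N=\deg X,\qquad P=\Proj S .
\]
An \emph{equation} is an element $f\in S_N$ whose coefficients generate the unit
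ideal. Then $f$ is a nonzerodivisor and $S/fS$ is flat over $A$. Let
$Y_f=\Proj S/fS$ and let $\sI\cong\sO_P(-N)$ be its ideal sheaf. For every
$A$-module $E$, the \v Cech complex of the covering $\{X_i\ne0\}$ gives
\begin{equation}\label{eq:coh}
\begin{gathered}
H^i(P,\sO_P\otimes E)=0\quad (i>0),\qquad H^i(P,\sI\otimes E)=0\quad (i\neq d+1),\\
H^{d+1}(P,\sI\otimes E)=E\cdot[f/X].
\end{gathered}
\end{equation}
Hence $H^0(Y_f,\sO)=A$ and $H^i(Y_f,\sO)=0$ for $0<i<d$. If $A=k$, the graded
canonical module of $S/fS$ is $S/fS$. Passing to a Veronese subring, one sees
that $Y_f$ is Cohen--Macaulay with trivial dualizing sheaf, see \cite{GW78}.

The Artin--Mazur functor of $Y_f$ is defined on nilpotent commutative
(non-unital) $A$-algebras $B$ by
\[
\Phi_f(B)=H^d(Y_f,\,1+\sO_{Y_f}\otimes_A B).
\]
\end{no}

The next lemma is due to Stienstra \cite{Sti87} for ordinary projective space.
His argument carries over, and we include it because we need the specific
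coordinate.

\begin{lem}\label{lem:log}
We have $\Phi_f(B)=H^{d+1}(P,1+\sI\otimes B)$, and $b\mapsto[1-bf/X]$ is a
bijection from $B$ to this group. The resulting formal group law over $A$
commutes with base change. If $A$ is torsion free, its logarithm is
\[
\ell_f(T)=\sum_{\nu\ge1}\beta_\nu(f)\frac{T^\nu}{\nu},\qquad
\beta_\nu(f)=\text{coefficient of $X^{\nu-1}$ in $f^{\nu-1}$}.
\]
\end{lem}
\begin{proof}
Filtering $B$ by its powers, we see from \eqref{eq:coh} that $1+\sO_P\otimes B$
has no higher cohomology and that $1+\sI\otimes B$ has cohomology only in degree
$d+1$. This gives the first equality. If $B_0\subset B$ is an ideal with
$BB_0=0$, it also gives an exact sequence
\[
0\to B_0\to\Phi_f(B)\to\Phi_f(B/B_0)\to0 .
\]
Our map is compatible with this sequence and with translation by $B_0$, so it is
bijective by induction. It clearly commutes with base change.

Over $A\otimes\Q$ the map $-\log$ identifies $1+\sI\otimes B$ with
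$\sI\otimes B$. It sends $1-bf/X$ to $\sum_\nu (f/X)^\nu b^\nu/\nu$, and the
class of $(f/X)^\nu=f\cdot f^{\nu-1}/X^\nu$ is $\beta_\nu(f)[f/X]$.
\end{proof}

\begin{no}\label{no:funct}
We use this coordinate from now on, and we write $[p]_f(T)$ for the $p$-series.
A graded automorphism $\phi$ of $S$ induces an isomorphism
$\phi_*:\Phi_f\to\Phi_{\phi f}$, compatibly with composition and base change.
The linear coefficient $\phi_*'(0)$ is the scalar by which $\phi$ acts on
$H^{d+1}(P,\sO(-N))=A\cdot[1/X]$.

If $\phi$ multiplies one variable by $\xi$ and fixes the others, this scalar is
$\xi^{-1}$. If $A$ is reduced and $\phi$ is triangular, i.e.\
$\phi X_i-X_i\in A[X_0,\dots,X_{i-1}]$ for all $i$, it is $1$. Indeed, $\phi$ is
then a product of substitutions each of which belongs to an action of
$\mathbb G_a$, and $\mathbb G_a$ has no nontrivial character over $A$.
\end{no}

\begin{no}\label{no:c}
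Write $t=X_0$, $X'=X/t$ and $f_0=f|_{t=0}$. For $\nu\ge2$ and
$g\in A[X_1,\dots,X_{d+1}]$ we set
\[
c_\nu(g)=\text{coefficient of $(X')^{\nu-1}$ in $g\,f_0^{\nu-2}$}.
\]
\end{no}

\begin{lem}\label{lem:perturb}
Let $A$ be torsion free and let $f,f'$ be equations with
$f'\equiv f+t^{\nu-1}g \bmod t^\nu$. Put $b=\frac{\nu-1}{\nu}c_\nu(g)$. Then
modulo $T^{\nu+1}$
\[
\ell_{f'}\equiv\ell_f+bT^\nu,\qquad [p]_{f'}\equiv[p]_f+(p-p^\nu)\,b\,T^\nu .
\]
\end{lem}
\begin{proof}
The coefficient $\beta_\mu(f)$ depends only on $f \bmod t^\mu$, so
$\beta_\mu(f')=\beta_\mu(f)$ for $\mu<\nu$. Moreover
$(f')^{\nu-1}\equiv f^{\nu-1}+(\nu-1)t^{\nu-1}gf_0^{\nu-2}\bmod t^\nu$. This
proves the first congruence. The second follows from it and from
$\ell([p](T))=p\,\ell(T)$.
\end{proof}

\begin{lem}\label{lem:norm}
Let $A=k$. Write $S=S'[z]$, where $z$ is one of the variables and $S'$ is
generated by the others. Assume that $f$ is monic of degree $p$ in $z$ and is
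fixed by a graded $S'$-automorphism $\tau:z\mapsto z+a$ with $0\ne a\in S'$.
Then
\[
1+\tau_*+\dots+\tau_*^{p-1}=0\quad\text{in }\End(\Phi_f).
\]
\end{lem}
\begin{proof}
The ring $S/fS$ is free over $S'$ with basis $1,z,\dots,z^{p-1}$. A polynomial
of degree $<p$ which is invariant under a nonzero translation is constant, so
the ring of $\tau$-invariants is $S'$. Let $\pi:Y_f\to P'=\Proj S'$ be the
corresponding finite map. The endomorphism $y\mapsto\prod_{i=0}^{p-1}\tau^i y$ of
$\pi_*(1+\sO_{Y_f}\otimes B)$ factors through $1+\sO_{P'}\otimes B$. The latter
sheaf has no cohomology in degree $d$, because $P'$ is a weighted projective
space and $d\ge1$.
\end{proof}

\section{The equations}

In the rest of the paper we fix $h\ge2$.

\subsection{Finite subgroups of $\bS_h$}
\begin{no}\label{no:Hewett}
By Hewett \cite{Hew95} and Bujard \cite[Ch.~1]{Buj12}, every finite subgroup of
$\bS_h$ lies in a maximal one, and the maximal ones form one conjugacy class for
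each entry of the following list. We always write $q=p^m$.
\begin{enumerate}[(A)]
\item $C_{p^n}\rtimes C_{(p-1)(q-1)}$, for each pair $n,m\ge1$ with
$h=(p-1)p^{n-1}m$. If $p=2$, one omits $(n,m)=(1,2)$ and the pairs with $n=2$
and $m$ odd.
\item $T_{24}\times C_{q-1}$, if $p=2$ and $h=2m$ with $m$ odd.
\item $C_{q-1}$ with $m=h$, if $p$ is odd.
\end{enumerate}
For given $p$ and $h$, none of the orders in this list divides another.
Therefore a subgroup of $\bS_h$ which has one of these orders belongs to the
corresponding conjugacy class.

In case (B) we put $n=2$. In cases (A) and (B) we then have $h=em$ with
$e=(p-1)p^{n-1}$.
\end{no}

For each entry we now define an equation $f$ with integer coefficients, and a
group $G$ of the listed order which acts on the polynomial ring over $k$ and
fixes the reduction $\bar f$. The variable $t=X_0$ has degree $1$, and we set
\[
s=t^{q-1}.
\]

\begin{no}\label{no:A}
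\emph{Case} (A). Besides $t$, the variables and their degrees are
\begin{gather*}
\deg z_i=(q-1)p^i\quad(0\le i\le n-1),\qquad
\deg x_j=\tfrac{q-1}{p-1}\,p^n\quad(1\le j\le p-2),\\
\deg u_r=p^{m-r}\quad(1\le r\le m-1).
\end{gather*}
Thus $d=n+m+p-4\ge1$ and $N=(q-1)p^n$. We write $z=z_{n-1}$. Consider the Witt
vector $\mathbf z=(z_0,\dots,z_{n-1})$ over $\Z[t,z_0,\dots,z_{n-1}]$ and put
\[
(a_0,\dots,a_{n-1})=(z_0^p,\dots,z_{n-1}^p)-[s^{p-1}]\,\mathbf z .
\]
Then $a_i$ is a polynomial in $s^{p-1},z_0,\dots,z_i$, homogeneous of degree
$(q-1)p^{i+1}$. We have $a_i\equiv z_i^p\bmod s$, and
$a_i-z_i^p+s^{(p-1)p^i}z_i$ does not involve $z_i$. The product
\[
\Pi=a_0\cdots a_{n-2}\cdot x_1\cdots x_{p-2}\cdot u_1\cdots u_{m-1}
\]
has degree $N-q$. We define
\begin{equation}\label{eq:A}
f=a_{n-1}-\sum_{j=1}^{p-2}x_j^{p-1}-\Pi\cdot\sum_{r=1}^{m-1}u_r^{p^r}.
\end{equation}

Let $\sigma$ be the triangular automorphism $\mathbf z\mapsto\mathbf z+[s]$. It
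is defined over $\Z$. Modulo $p$ the map $\mathbf z\mapsto(z_i^p)_i$ is additive,
so the reduction of $\sigma$ fixes all $a_i$, and hence $\bar f$. This reduction
has order $p^n$, and its $p^{n-1}$-th power is
$\tau:z\mapsto z+s^{p^{n-1}}$.

For $\xi\in k$ with $\xi^{(p-1)(q-1)}=1$, the substitution
$\gamma_\xi:t\mapsto\xi t$ fixes $\bar f$. It multiplies $s$ by an element of
$\F_p^\times$ and therefore normalizes $\langle\sigma\rangle$. The group $G$
generated by $\sigma$ and the $\gamma_\xi$ has order $p^n(p-1)(q-1)$.
\end{no}

\begin{no}\label{no:B}
\emph{Case} (B). Write $m=2l+1$. Besides $t$, we take variables of degrees
\[
\deg x=2(q-1),\qquad\deg z=3(q-1),\qquad
\deg u_j=6\cdot4^{l-1-j}\quad(0\le j\le l-1).
\]
Thus $d=l+1$ and $N=6(q-1)$. We define
\begin{equation}\label{eq:B}
f=z^2+s^3z+x^3+\sum_{j=0}^{l-1}\mu_j,\qquad
\mu_j=u_j^7\prod_{i<j}u_i^6\prod_{i>j}u_i^3 .
\end{equation}
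The reduction $\bar f$ is fixed by the substitutions
\[
x\mapsto x+\alpha s^2,\quad z\mapsto z+\alpha^2sx+\beta s^3\qquad
(\alpha,\beta\in\F_4,\ \beta^2+\beta=\alpha^3).
\]
They form a quaternion group, whose center is generated by
$\tau:z\mapsto z+s^3$. It is normalized by the $\gamma_\xi:t\mapsto\xi t$ with
$\xi^{3(q-1)}=1$, and together they generate a group $G$ of order $24(q-1)$.

Choose $\beta\in\F_4\setminus\F_2$ and let $\sigma$ be the triangular
automorphism $x\mapsto x+s^2$, $z\mapsto z+sx+[\beta]s^3$ over $W$. Its reduction
lies in $G$ and has square $\tau$.
\end{no}

\begin{no}\label{no:C}
\emph{Case} (C). We take the variables of \ref{no:A} with $n=1$ and define
\begin{equation}\label{eq:C}
f=z^p+sz^{p-1}-\sum_{j=1}^{p-2}x_j^{p-1}-\Pi\cdot\sum_{r=1}^{m-1}u_r^{p^r}.
\end{equation}
The group $G$ consists of the $\gamma_\xi:t\mapsto\xi t$ with $\xi^{q-1}=1$.
\end{no}

\subsection{The coefficients $c_{p^r}$}
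We put
\[
g_m=(z_0\cdots z_{n-1})^{p-1}\quad\text{in cases (A) and (C)},\qquad
g_m=xz\quad\text{in case (B)}.
\]

\begin{lem}\label{lem:monomials}
In all three cases $f_0=z^p+\sum_{j\in J}\pm y_j$, where the $y_j$ are
multiplicatively independent monomials not involving $z$. There are positive
integers $n_j$, which add up to $(p-1)p^{m-1}-1$ without carries in base $p$,
such that
\[
g_m\cdot z^{q-p}\prod_{j\in J}y_j^{n_j}=(X')^{q-1}.
\]
\end{lem}
\begin{proof}
In cases (A) and (C) the $y_j$ are the monomials
\[
x_j^{p-1}\qquad\text{and}\qquad
(z_0\cdots z_{n-2})^p\,x_1\cdots x_{p-2}\,u_1\cdots u_{m-1}\cdot u_r^{p^r}.
\]
The exponents of the $u$'s in the second family form the sum of the all-ones
matrix and a positive diagonal matrix. This sum is invertible, which gives the
independence. We attach the integer $p^{m-1}$ to each monomial of the first
family and $(p-1)p^{m-1-r}$ to the $r$-th monomial of the second. The integers of
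the second family add up to $p^{m-1}-1$, and the assertions follow.

In case (B) the $y_j$ are $x^3$ and the $\mu_j$. They are independent because
$\mu_j/\mu_{j+1}=u_ju_{j+1}^{-4}$ has degree zero, while $\mu_0$ has positive
degree. We attach $4^j$ to $\mu_j$ and $2\sum_{j<l}4^j=(q-2)/3$ to $x^3$. The sum
is $2^{m-1}-1$, and there are no carries. The exponent of $u_i$ in
$\prod_j\mu_j^{4^j}$ is
\[
6\sum_{j<l}4^j+4^i-3\sum_{j<i}4^j=(q-2)+1,
\]
as required.
\end{proof}

\begin{prop}\label{prop:val}
For $1\le r\le m$ there is a monomial $g_r$ in $X_1,\dots,X_{d+1}$ of degree
$N-p^r+1$, equal to the one above for $r=m$, such that
$v(c_{p^r}(g_r))=r-1$.
\end{prop}
\begin{proof}
Let $n_j'=\lfloor n_j/p^{m-r}\rfloor$. These numbers add up to $(p-1)p^{r-1}-1$
without carries. By Lemma \ref{lem:monomials}, every variable occurs in
$\prod_jy_j^{n_j'}$ with exponent at most $(q-1)/p^{m-r}<p^r$. So there is a
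monomial $g_r$ with
\[
g_r\cdot(z^p)^{p^{r-1}-1}\prod_jy_j^{n_j'}=(X')^{p^r-1},
\]
and it has the stated degree. Since the monomials of $f_0$ are independent,
exactly one term of the expansion of $f_0^{p^r-2}$ contributes to
$c_{p^r}(g_r)$. Hence
\[
c_{p^r}(g_r)=\pm\binom{p^r-2}{p^{r-1}-1}\cdot
\frac{\big((p-1)p^{r-1}-1\big)!}{\prod_jn_j'!}.
\]
By Kummer's theorem the second factor is prime to $p$. The valuation of the first
is the number of carries in the sum of $p^{r-1}-1$ and $(p-1)p^{r-1}-1$, which is
$r-1$.
\end{proof}

\begin{lem}\label{lem:delta}
In cases (A) and (B) we have $\sigma f\equiv f+p\,t^{q-1}\delta \bmod t^q$ over
$W$, for some $\delta\in W[X_1,\dots,X_{d+1}]$ with $v(c_q(\delta))=m-1$.
\end{lem}
\begin{proof}
Since $t^q$ divides $s^2$, we may compute modulo $s^2$. In case (B) we find
$\sigma f\equiv f+2sxz$, so $\delta=g_m$.

In case (A) write $\sigma z_i\equiv z_i+sD_i \bmod s^2$ with
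$D_i\in\Z[z_0,\dots,z_{i-1}]$. The $i$-th ghost component of $[s]$ is $s^{p^i}$.
Comparing ghost components we get
\[
D_0=1,\qquad D_i=-\sum_{j<i}z_j^{p^{i-j}-1}D_j\quad(i\ge1).
\]
By induction, the only term of $D_i$ which involves all of $z_0,\dots,z_{i-1}$ is
$(-1)^i(z_0\cdots z_{i-1})^{p-1}$. Now
$\sigma f-f\equiv s\sum_iD_i\,\partial f_0/\partial z_i$, and $f_0$ depends on the
$z_i$ only through the $z_i^p$. So the congruence holds with
\[
\delta=z_{n-1}^{p-1}D_{n-1}+(\text{terms not involving }z_{n-1}).
\]
For the same reason, and because $p\nmid q-1$, the functional $c_q$ vanishes on
every monomial in which some $z_i$ is absent. Thus $c_q(\delta)=\pm c_q(g_m)$, and
we apply Proposition \ref{prop:val}.
\end{proof}

\section{Height and deformations}

In this section $\Phi=\Phi_{\bar f}$, where $f$ is one of the equations
\eqref{eq:A}, \eqref{eq:B}, \eqref{eq:C}. The reduction of $\sigma$ is again
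denoted by $\sigma$.

\subsection{The action on the formal group}

\begin{prop}\label{prop:sigma}
In cases (A) and (B) the automorphism $\sigma_*$ of $\Phi$ satisfies
\[
\sigma_*(T)\equiv T+cT^q \bmod T^{q+1},\qquad c\in k^\times .
\]
\end{prop}
\begin{proof}
It is the reduction of the isomorphism $\sigma_*:\Phi_f\to\Phi_{\sigma f}$ over
$W$. This isomorphism has linear coefficient $1$ by \ref{no:funct}, so
$\ell_{\sigma f}\circ\sigma_*=\ell_f$. By Lemmas \ref{lem:perturb} and
\ref{lem:delta},
\[
\ell_{\sigma f}\equiv\ell_f+bT^q\bmod T^{q+1},\qquad
b=\frac{q-1}{q}\,p\,c_q(\delta)\in W^\times .
\]
Hence $\sigma_*(T)\equiv T-bT^q$.
\end{proof}

\begin{thm}\label{thm:height}
The formal group $\Phi$ has height $h$. The map $G\to\Aut(\Phi)\cong\bS_h$ is
injective, and its image belongs to the conjugacy class of \ref{no:Hewett} from
which we started.
\end{thm}
\begin{proof}
Consider cases (A) and (B). Lemma \ref{lem:norm} applies to
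$\tau=\sigma^{p^{n-1}}$. So there is a ring homomorphism
$\Z[\zeta]\to\End(\Phi)$ which sends a primitive $p^n$-th root of unity $\zeta$ to
$\sigma_*$. In $\Z[\zeta]$ the element $p$ is a unit multiple of $(\zeta-1)^e$.
By Proposition \ref{prop:sigma} the endomorphism $\sigma_*-1$ is a power series of
order $q$. Thus $[p]$ has order $q^e=p^h$.

In particular $p\ne0$ in $\End(\Phi)$, and Lemma \ref{lem:norm} shows that
$\tau_*\ne1$. The group $G$ is the semidirect product of its Sylow $p$-subgroup
with the group of the $\gamma_\xi$, and $\gamma_\xi$ acts on the tangent space of
$\Phi$ by $\xi^{-1}$. Hence the kernel of $G\to\Aut(\Phi)$ is a $p$-group. Every
nontrivial $p$-subgroup of $G$ contains $\tau$, so the kernel is trivial.

In case (C) we have $f=f_0+t^{q-1}g_m$. Since $f_0$ does not involve $t$, we have
$\ell_{f_0}=T$. Lemma \ref{lem:perturb} and Proposition \ref{prop:val} show that
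$[p]_{\bar f}$ has order $q=p^h$. The group $G$ acts faithfully on the tangent
space.

In all cases the last assertion follows from the order of $G$.
\end{proof}

\subsection{The universal deformation}

\begin{no}\label{no:LT}
For a deformation of $\Phi$, let $v_r$ be the coefficient of $T^{p^r}$ in its
$p$-series. The ideal $(p,v_1,\dots,v_{h-1})$ does not depend on the coordinate.
By Lubin and Tate \cite{LT66}, the universal deformation lives over a power series
ring $E_0$ in $h-1$ variables over $W$, and there this ideal is the maximal ideal.
Consequently, a deformation over $W[[\lambda_1,\dots,\lambda_{h-1}]]$ is universal
as soon as $p,v_1,\dots,v_{h-1}$ generate the maximal ideal.

For $g\in k[X_0,\dots,X_{d+1}]_N$ consider the equation $\bar f+\e g$ over
$k[\e]/(\e^2)$. As $\Phi$ has height $h$, we can write
\[
[p]_{\bar f+\e g}(T)\equiv\e\,Q_g(T)\bmod T^{p^h},\qquad Q_g\in k[T]/(T^{p^h}).
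\]
The map $g\mapsto Q_g$ is $k$-linear, by compatibility with base change.
\end{no}

\begin{lem}\label{lem:shift}
In cases (A) and (B), assume that $Q_g$ has order $p^r$ and that $r+m<h$. Then
$Q_{\sigma^{-1}g-g}$ has order $p^{r+m}$.
\end{lem}
\begin{proof}
The automorphism $\sigma$ induces an isomorphism
$\Phi_{\bar f+\e\sigma^{-1}g}\to\Phi_{\bar f+\e g}$ which lifts $\sigma_*$. It
commutes with multiplication by $p$, and $\sigma_*'(0)=1$. Reducing modulo
$T^{p^h}$ we obtain
\[
Q_{\sigma^{-1}g}=Q_g\circ\sigma_* .
\]
Over an $\F_p$-algebra, a homomorphism of formal group laws which vanishes modulo
$T^{p^r}$ is a power series in $T^{p^r}$. Hence $Q_g(T)=Q(T^{p^r})$ with
$Q'(0)\ne0$. By Proposition \ref{prop:sigma}, the lowest term of
$Q_g\circ\sigma_*-Q_g$ is $Q'(0)\,c^{p^r}T^{p^{r+m}}$.
\end{proof}

\begin{thm}\label{thm:versal}
There are $f_1,\dots,f_{h-1}\in W[X_0,\dots,X_{d+1}]_N$ such that the formal group
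of $f+\sum_r\lambda_rf_r$ over $W[[\lambda_1,\dots,\lambda_{h-1}]]$ is the
universal deformation of $\Phi$.
\end{thm}
\begin{proof}
We choose $f_r$ such that $Q_{\bar f_r}$ has order $p^r$. For
$r\le\min(m,h-1)$ we take $f_r=t^{p^r-1}g_r$. This has the required property by
Proposition \ref{prop:val} and Lemma \ref{lem:perturb}, applied over
$W[\e]/(\e^2)$. In case (C) nothing more is needed, since $h=m$. In the other two
cases, for $m<r<h$, we let $f_r$ be a lift of
$\sigma^{-1}\bar f_{r-m}-\bar f_{r-m}$ and use Lemma \ref{lem:shift}.

Modulo $p$ and the square of the maximal ideal, $v_r$ is then a linear combination
of $\lambda_1,\dots,\lambda_r$ in which $\lambda_r$ has a nonzero coefficient. The
theorem follows from \ref{no:LT}.
\end{proof}

\begin{cor}\label{cor:equivariant}
There are a power series ring $R$ over $E_0$ with an action of $G$ extending the
one on $E_0$, and a $G$-equivariant flat deformation $\sY\to\Spec R$ of
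$Y_{\bar f}$, whose formal group is classified by the inclusion $E_0\to R$.
\end{cor}
\begin{proof}
To a complete noetherian local $W$-algebra $A$ with residue field $k$ we attach
the set of tuples $(f',(\phi_\alpha)_{\alpha\in G})$. Here $f'$ is an equation
over $A$ lifting $\bar f$, each $\phi_\alpha$ is a graded automorphism lifting
$\alpha$, and $\phi_1=\mathrm{id}$. No relations between the $\phi_\alpha$ are
imposed. Any homogeneous lifts of the $\alpha(X_i)$ define such an automorphism,
so this functor is represented by a power series ring $R$ over $W$.

The formula
\[
\beta\cdot\big(f',(\phi_\alpha)_\alpha\big)=
\big(\phi_\beta f',(\phi_{\alpha\beta}\phi_\beta^{-1})_\alpha\big)
\]
defines an action of $G$ on the functor. The isomorphisms
$\phi_\beta:S/(f')\to S/(\phi_\beta f')$ satisfy the cocycle condition, so the
action lifts to the universal hypersurface $\sY$. Since $\phi_{\beta*}$ is an
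isomorphism of formal groups lifting $\beta_*$, the classifying map $E_0\to R$ is
equivariant. It is surjective on tangent spaces by Theorem \ref{thm:versal}.
Therefore $R$ is a power series ring over $E_0$.
\end{proof}

\section{The singularities}\label{sec:sing}

It remains to show that $Y=Y_{\bar f}$ is a normal variety with canonical
singularities. We write $H^d(-,W\sO)=\varprojlim_rH^d(-,W_r\sO)$. For a smooth
projective variety $M$, the space $H^d(M,W\sO)_\Q$ is functorially the part of
$H^d_{\rm crys}(M)_\Q$ with slopes $<1$, see \cite[II, \S3]{Ill79}.

\begin{lem}\label{lem:criterion}
Let $Y^0$ be an irreducible component of $Y$ at whose generic point $Y$ is
reduced. Let $M$ be a smooth projective variety of dimension $d$ with an action of
a finite group $H$, such that $H^d_{\rm crys}(M)^H_\Q$ has a slope $<1$. If there
is a dominant rational map $Y^0\dashrightarrow M/H$, then $Y$ is a Calabi--Yau
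variety.
\end{lem}
\begin{proof}
Let $\rho:Y_1\to Y^0$ be a projective birational morphism such that $Y_1$ is
normal and $Y_1\to M/H$ is a morphism. Such models are cofinal among all
birational models. Summing over $H$, we find a class in $H^d(M/H,W\sO)_\Q$ whose
pullback to $M$ is nonzero.

By \cite{dJ96} there is a smooth projective variety $M'$ with generically finite
surjections to $M$ and to $Y_1$ over $M/H$. By Poincar\'e duality the class stays
nonzero on $M'$, and therefore on $Y_1$. It follows that $H^d(Y_1,\sO)\ne0$, and
by duality $H^0(Y_1,\omega_{Y_1})\ne0$.

The trace map embeds $\rho_*\omega_{Y_1}$ into $\omega_Y\cong\sO_Y$. Its image has
a nonzero global section and $H^0(Y,\sO_Y)=k$, so it is an isomorphism. In
particular $\sO_Y$ is a module over $\rho_*\sO_{Y_1}$, which shows that $Y$ is
integral and normal. Moreover a generator of $\omega_Y$ is regular on every $Y_1$,
so the singularities are canonical. The remaining conditions were checked in
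\ref{no:setup}.
\end{proof}

We need the following case of Stickelberger's congruence for Witt vectors.

\begin{lem}\label{lem:gauss}
Let $\zeta$ be a primitive $p^\nu$-th root of unity, $\nu\ge1$, and let $c=ap^r$
with $1\le a\le p-1$ and $0\le r<m$. Assume that $c\ne q-1$ or $\nu\ge2$. Then,
with the convention $0^0=1$,
\[
v\Big(\sum_{y\in\F_q}[y]^{q-1-c}\,\zeta^{\Tr[y]}\Big)=\frac{a}{(p-1)p^{\nu-1}} .
\]
Here $[y]\in W(\F_q)$ is the Teichm\"uller lift and $\Tr$ is the trace to $\Z_p$.
\end{lem}
\begin{proof}
Put $\pi=\zeta-1$. For $b\in\Z_p$ we have
$\zeta^b\equiv\sum_{i\le a}\binom bi\pi^i\bmod\pi^{a+1}$. For $1\le i\le a$, the
sum $\sum_y[y]^{q-1-c}(\Tr[y])^i$ is $q-1$ times the number of
$(r_1,\dots,r_i)\in[0,m-1]^i$ with $p^{r_1}+\dots+p^{r_i}=c$. This number is $0$
for $i<a$ and $1$ for $i=a$. For $i=0$ the sum vanishes unless $c=q-1$. In that
case it equals $q=p$, which is divisible by $\pi^{a+1}$ because $\nu\ge2$. So the
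sum in the statement is congruent to $(q-1)\pi^a/a!$ modulo $\pi^{a+1}$.
\end{proof}

\begin{thm}\label{thm:CY}
In all three cases $Y$ is a Calabi--Yau variety.
\end{thm}
\begin{proof}
We verify the hypothesis of Lemma \ref{lem:criterion}. The open subset
$U=\{t\ne0\}$ is the affine hypersurface obtained by setting $t=1$.

\emph{Case} (A). Let $\A^d$ have the coordinates $a_0,\dots,a_{n-2}$,
$x_1,\dots,x_{p-2}$, $u_1,\dots,u_{m-1}$. We define $d$ triples $(y_j,i_j,c_j)$ as
follows:
\[
\big(a_i,\ i,\ (p-1)p^{m-1}\big),\qquad
\big(x_i^{p-1},\ n-1,\ p^{m-1}\big),\qquad
\big(\Pi u_r^{p^r},\ n-1,\ (p-1)p^{m-1-r}\big).
\]
The monomials $y_j$ are algebraically independent, and
$\prod_jy_j^{c_j}=\Pi^{q-1}$. The map $U\to\A^d$ is the finite \'etale covering
given by
\[
F\mathbf z-\mathbf z=\sum_jV^{i_j}[y_j].
\]

Let $M_j$ be the smooth projective curve over $\F_q$ which covers the $y$-line and
is given by $F\mathbf z-\mathbf z=[y]$ in $W_{n-i_j}$ and $w^{q-1}=y$. Its Galois
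group is $H_j=\Z/p^{n-i_j}\times\F_q^\times$. Let $M=\prod_jM_j$, and let $H$ be
the kernel of the surjection
\[
\prod_jH_j\to\Z/p^n\times\F_q^\times,\qquad
(b_j,\xi_j)_j\mapsto\Big(\sum_jp^{i_j}b_j,\ \prod_j\xi_j^{c_j}\Big).
\]
Then $M/H$ is birational to the covering of the $y$-space defined by
$F\mathbf z-\mathbf z=\sum_jV^{i_j}[y_j]$ and $w^{q-1}=\prod_jy_j^{c_j}$. Setting
$w=\Pi$ gives a dominant rational map from each component of $U$ to $M/H$.

Let $\zeta$ be a primitive $p^n$-th root of unity. Pull back the character
$(b,\xi)\mapsto\zeta^b[\xi]^{-1}$ to $H_j$, and let $L_j$ be the corresponding
eigenspace in $H^1_{\rm crys}(M_j)$, with scalars extended. By the trace formula,
the trace of the $q$-Frobenius on $L_j$ is, up to sign, the sum in Lemma
\ref{lem:gauss} for $\nu=n-i_j$ and $c=c_j$. The tensor product of the $L_j$ lies
in the $H$-invariant part of the cohomology of $M$ in degree $d$. The trace of the
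$q$-Frobenius on it has valuation
\[
\sum_{i=0}^{n-2}\frac1{p^{n-1-i}}+\frac{p-2}{p-1}+(m-1)=m-\frac1e .
\]
Since $v(q)=m$, there is a slope $<1$.

\emph{Case} (B). If $l=0$, then $Y$ is an elliptic curve. In general $U$ is the
\'etale covering $z^2+z=x^3+\sum_j\mu_j$, and
$\prod_j\mu_j^{4^j}=(u_0\cdots u_{l-1})^{q-1}$. We repeat the previous
construction with Witt vectors of length one. This time $M$ is the product of the
supersingular elliptic curve $z^2+z=x^3$, with its group $\Z/2$, and of $l$ curves
$M_j$ with $c_j=4^j$. We find a slope which is at most $\frac12+\frac lm<1$.

\emph{Case} (C). Every component of $Y$ meets the locus $\{X\ne0\}$, on which
$\partial\bar f/\partial z\ne0$. The $d+2$ monomials of $f$ are $sz^{p-1}$, $z^p$
and the $y_j$ of Lemma \ref{lem:monomials}. They define a generically finite
rational map from $Y$ to a hyperplane in $\mathbb P^{d+1}$. Raise them to the
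powers $1$, $p^{m-1}-1$ and $n_j$. These exponents are positive and add up to
$q-1$, and the product of the powers is $X^{q-1}$.

The map therefore lifts to $M/H$, where $M$ is the Fermat hypersurface of degree
$q-1$ covering the hyperplane and $H$ is the kernel of the character of the
covering group given by these exponents. On the eigenspaces of this character and
of its inverse, the $q$-Frobenius acts by Jacobi sums \cite{Wei49}. The base $p$
digits of the exponents add up to $(2m-1)(p-1)$. By Stickelberger's theorem, one
of the two Jacobi sums has valuation $(2m-1)-m=m-1$. This gives a slope $<1$.
\end{proof}

All formal groups of height $h$ over $k$ are isomorphic. Hence Theorems
\ref{thm:height}, \ref{thm:versal} and \ref{thm:CY} and Corollary
\ref{cor:equivariant} prove Theorems \ref{intro:main} and \ref{intro:equivariant}
for every maximal finite subgroup of $\bS_h$. The general case follows by
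restricting the action.

\begin{cor}\label{cor:K3}
If $d=2$, the minimal resolution of $Y$ is a K3 surface of height $h$, and $G$ acts
faithfully on its formal Brauer group. This applies to the following affine
equations:
\[
\begin{array}{lll}
a_2(z_0,z_1,z_2)=0, & (p,h)=(2,4), & G=C_8,\\[2pt]
x^2=z_1^3-z_1+z_0^7-z_0^5, & (p,h)=(3,6), & G=C_9\rtimes C_4,\\[2pt]
z^2+z=x^3+u^7, & (p,h)=(2,6), & G=T_{24}\times C_7 .
\end{array}
\]
\end{cor}
\begin{proof}
By Theorem \ref{thm:CY} the singularities of $Y$ are rational double points. The
minimal resolution $\rho:\widetilde Y\to Y$ is equivariant and crepant, and
$R\rho_*\sO_{\widetilde Y}=\sO_Y$. So $\widetilde Y$ is a K3 surface, and $\rho^*$
identifies $\Phi_Y$ with its formal Brauer group. Now apply Theorem
\ref{thm:height}. The three equations are case (A) with $(p,n,m)=(2,3,1)$ and
$(3,2,1)$, and case (B) with $m=3$.
\end{proof}

\begin{thebibliography}{HHR16}

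\bibitem[AM77]{AM77}
M.~Artin and B.~Mazur, \emph{Formal groups arising from algebraic varieties},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 87--131.

\bibitem[BH11]{BH11}
M.~Behrens and M.~J. Hopkins, \emph{Higher real $K$-theories and topological
automorphic forms}, J. Topol. \textbf{4} (2011), 39--72.

\bibitem[Buj12]{Buj12}
C.~Bujard, \emph{Finite subgroups of extended Morava stabilizer groups},
Preprint, arXiv:1206.1951, 2012.

\bibitem[dJ96]{dJ96}
A.~J. de Jong, \emph{Smoothness, semi-stability and alterations},
Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[DK09]{DK09}
I.~Dolgachev and J.~Keum, \emph{K3 surfaces with a symplectic automorphism of
order 11}, J. Eur. Math. Soc. \textbf{11} (2009), 799--818.

\bibitem[GM00]{GM00}
V.~Gorbounov and M.~Mahowald, \emph{Formal completion of the Jacobians of plane
curves and higher real $K$-theories}, J. Pure Appl. Algebra \textbf{145} (2000),
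293--308.

\bibitem[GW78]{GW78}
S.~Goto and K.~Watanabe, \emph{On graded rings. I}, J. Math. Soc. Japan
\textbf{30} (1978), 179--213.

\bibitem[Hew95]{Hew95}
T.~Hewett, \emph{Finite subgroups of division algebras over local fields},
J. Algebra \textbf{173} (1995), 518--548.

\bibitem[HHR16]{HHR16}
M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, \emph{On the nonexistence of elements
of Kervaire invariant one}, Ann. of Math. (2) \textbf{184} (2016), 1--262.

\bibitem[Ill79]{Ill79}
L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem[LT66]{LT66}
J.~Lubin and J.~Tate, \emph{Formal moduli for one-parameter formal Lie groups},
Bull. Soc. Math. France \textbf{94} (1966), 49--59.

\bibitem[Rav08]{Rav08}
D.~C. Ravenel, \emph{Toward higher chromatic analogs of elliptic cohomology II},
Homology Homotopy Appl. \textbf{10} (2008), no.~3, 335--368.

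\bibitem[Ray25]{Ray25}
R.~Ray, \emph{Modeling group actions on stacks (especially the Lubin--Tate
action)}, Preprint, 2025.

\bibitem[Shi86]{Shi86}
T.~Shioda, \emph{An explicit algorithm for computing the Picard number of certain
algebraic surfaces}, Amer. J. Math. \textbf{108} (1986), 415--432.

\bibitem[Sti87]{Sti87}
J.~Stienstra, \emph{Formal group laws arising from algebraic varieties},
Amer. J. Math. \textbf{109} (1987), 907--925.

\bibitem[Szy10]{Szy10}
M.~Szymik, \emph{K3 spectra}, Bull. Lond. Math. Soc. \textbf{42} (2010), 137--148.

\bibitem[Wei49]{Wei49}
A.~Weil, \emph{Numbers of solutions of equations in finite fields},
Bull. Amer. Math. Soc. \textbf{55} (1949), 497--508.

\end{thebibliography}

\end{document}
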